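\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Two-sided Khintchine inequalities for mixtures]{Two-sided Khintchine inequalities, ordered words and Tur\'an graphs}
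\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to universal constants, the norm and all even moments of a linear combination of $G$-independent semicircle variables, for every graph $G$ and all scalar coefficients. The answer is a variational formula over the orderings of the vertices of $G$. For operator coefficients, we compare the norm with that of an explicit finite matrix model and obtain the optimal constants $1$ and $2$. The proofs rest on a decomposition of the Cayley graph of the trace monoid according to the parity of heights, and on a differential inequality. We also show that the Tur\'an graph is the unique maximizer of the norm of the unweighted sum, for any number of vertices and any clique number.
\end{abstract}
\maketitle

\section{Introduction}

Khintchine's inequality compares the moments of a Rademacher sum with the Euclidean norm of its coefficients, at the cost of a factor of order $\sqrt p$. This loss disappears once the right functional of the coefficients is used. By results of Montgomery-Smith \cite{MS} and Hitczenko \cite{Hit},
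\begin{equation}\label{eq:Hit}
\Big\|\sum_{i=1}^L\alpha_i\epsilon_i\Big\|_{2p}\asymp\sup\Big\{\sum_{i=1}^L|\alpha_i|\sqrt{x_i}:\ 0\le x_i\le1,\ \sum_{i=1}^Lx_i\le p\Big\},
\end{equation}
where $\asymp$ denotes equivalence up to universal constants. Free probability has a two-sided estimate of its own. For free semicircles $s_i$ and bounded operators $a_i$, the inequality of Haagerup and Pisier \cite{HP} reads
\begin{equation}\label{eq:HP}
\sigma\le\Big\|\sum_{i=1}^La_i\otimes s_i\Big\|\le2\sigma,\qquad
\sigma=\max\Big\{\Big\|\sum_ia_ia_i^*\Big\|^{1/2},\Big\|\sum_ia_i^*a_i\Big\|^{1/2}\Big\}.
\end{equation}

The two settings are the extreme cases of $G$-independence \cite{Mlo,SW}. Here the variables are indexed by the vertices of a graph $G$ on $[L]$. Adjacent variables are classically independent and non-adjacent ones are free. Khintchine inequalities for general graph products were obtained by Caspers, Klisse and Larsen \cite{CKL}. For $G$-independent semicircles, Collins and Miyagawa \cite{CM} proved the upper bound in \eqref{eq:HP} with an extra factor $\sqrt{\lambda_1+1}$, where $\lambda_1$ is the largest adjacency eigenvalue of $G$. Oliveira Santos, Tripathi and Youssef \cite{OTY} reduced this factor to $\sqrt{\omega(G)}$, where $\omega(G)$ is the clique number. For scalar coefficients they proved
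\begin{equation}\label{eq:OTY}
\Big\|\sum_{i=1}^L\alpha_is_i\Big\|_{2p}\le C_p^{\frac1{2p}}\min\Big\{\sum_{i=1}^L|\alpha_i|^2c(i),\ p\sum_{i=1}^L|\alpha_i|^2\Big\}^{1/2},
\end{equation}
where $C_p$ is the Catalan number and $c(i)$ is the size of the largest clique containing $i$.

More recently, Caspers and Chen \cite{CC} found the limiting norm of the normalized sum for Erd\H{o}s--R\'enyi graphs. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} proved upper bounds in the style of Lehner's formula, which give for instance
\begin{equation}\label{eq:BKNPW}
\Big\|\sum_{i=1}^Ls_i\Big\|\le2\sqrt{L+\omega(G)\lambda_1}.
\end{equation}
They also found the order of the norm for Kneser graphs, which arise in the study of Kikuchi matrices \cite{Kik}. The general bounds above are attained on some graphs and are far from the truth on others (see Example~\ref{ex:gap}). This leads to the following question.

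\begin{question}\label{q:main}
Is there a Khintchine inequality for $G$-independent semicircles which, like \eqref{eq:Hit} and \eqref{eq:HP}, is sharp up to universal constants for every graph and every choice of coefficients?
\end{question}

We answer it affirmatively. Write $i\sim j$ when $i$ and $j$ are adjacent, so that $i\not\sim i$. Given a total order $\prec$ on $[L]$, let
\[
N_\prec(i)=\{j\in[L]:\ j\succeq i,\ j\not\sim i\}.
\]
This set contains $i$. We call $x\in[0,\infty)^L$ \emph{admissible} if there is a total order $\prec$ such that
\begin{equation}\label{eq:adm}
\sum_{j\in N_\prec(i)}x_j\le1\qquad\text{whenever }x_i>0.
\end{equation}
For $\alpha\in\C^L$ and $p\in\N\cup\{\infty\}$, we set
\[
\Lambda_p(G,\alpha)=\sup\Big\{\sum_{i=1}^L|\alpha_i|\sqrt{x_i}:\ x\text{ admissible},\ \sum_{i=1}^Lx_i\le p\Big\}.
\]
All variables belong to a $C^*$-probability space $(\A,\tau)$ with a faithful trace. We write $\norm{u}_{2p}=\tau((uu^*)^p)^{1/2p}$, which is understood as the operator norm when $p=\infty$.

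\begin{theorem}[Two-sided scalar Khintchine inequality]\label{thm:scalar}
Let $s_1,\dots,s_L$ be $G$-independent semicircles. For every $\alpha\in\C^L$ and every $p\in\N\cup\{\infty\}$,
\[
\frac15\,\Lambda_p(G,\alpha)\le\Big\|\sum_{i=1}^L\alpha_is_i\Big\|_{2p}\le11\,\Lambda_p(G,\alpha).
\]
\end{theorem}

For the complete graph, $\Lambda_p$ is the right-hand side of \eqref{eq:Hit}. For the edgeless graph it is $\norm{\alpha}_2$. For every graph it is at most the square root appearing in \eqref{eq:OTY} (see Remark~\ref{rem:compare}). Taking $\alpha_i=1$ identifies, up to constants, the graph parameter that governs the norm of
\[
T_G=\frac1{\sqrt L}\sum_{i=1}^Ls_i,
\]
a problem raised in \cite[Section 6]{OTY}. For the operator norm, the assumption of semicircularity can be removed. This extends Voiculescu's inequality for free sums \cite{Voi} to all graphs.

\begin{corollary}[Arbitrary summands]\label{cor:general}
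Let $X_1,\dots,X_L$ be centered, self-adjoint and $G$-independent, and let $\sigma_i=\norm{X_i}_2$. Then
\[
\Big\|\sum_{i=1}^LX_i\Big\|\asymp\Lambda_\infty\big(G,(\sigma_i)_{i=1}^L\big)+\max_{K\text{ clique}}\Big\|\sum_{i\in K}X_i\Big\|.
\]
\end{corollary}

Question 1.1 of \cite{OTY} asks for the extreme values of $\norm{T_G}$ when $L$ and the clique number $\omega$ are given. That paper finds a minimizer, and shows that the Tur\'an graph is a maximizer when $\omega$ divides $L$. We settle the remaining cases and prove uniqueness. Recall that the Tur\'an graph is the complete $\omega$-partite graph whose part sizes $n_1,\dots,n_\omega$ differ by at most one.

\begin{theorem}[Unique graph maximizer]\label{thm:turan}
Let $G$ be a graph on $L$ vertices with clique number $\omega$. Then
\[
\norm{T_G}\le\frac2{\sqrt L}\sum_{k=1}^\omega\sqrt{n_k},
\]
with equality if and only if $G$ is the Tur\'an graph.
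\end{theorem}

Our last result answers Question~\ref{q:main} for operator coefficients. Given an order $\prec$, we say that $i$ is \emph{available} for $A\subseteq[L]$ if $A\cap N_\prec(i)=\emptyset$. Let $b_i^\prec$ be the symmetric $0$--$1$ matrix, indexed by the subsets of $[L]$, which joins $A$ to $A\cup\{i\}$ exactly when $i$ is available for $A$. On $(\C^2)^{\otimes L}$, it acts as $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on the leg $i$, as $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ on the other legs in $N_\prec(i)$, and as the identity elsewhere. Operators of this form model mixtures of monotone and tensor independence \cite{AMV}.

\begin{theorem}[Two-sided operator-valued Khintchine inequality]\label{thm:operator}
Let $s_1,\dots,s_L$ be $G$-independent semicircles and let $a_1,\dots,a_L\in B(\Hil)$. Then
\[
\max_\prec\Big\|\sum_{i=1}^La_i\otimes b_i^\prec\Big\|\le\Big\|\sum_{i=1}^La_i\otimes s_i\Big\|_{B(\Hil)\otimes_{\min}\A}\le2\max_\prec\Big\|\sum_{i=1}^La_i\otimes b_i^\prec\Big\|,
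\]
where the maximum runs over the total orders on $[L]$. As universal constants, $1$ and $2$ are both optimal.
\end{theorem}

For the complete graph, the maximum equals $\max_\pm\norm{\sum_i\pm a_i}$. For the edgeless graph, the proof reduces to that of \eqref{eq:HP}.

Section~\ref{sec:prel} recalls the facts we need about moments and trace monoids. Theorem~\ref{thm:operator} is proved in Section~\ref{sec:ordered}, and is used in Section~\ref{sec:scalar} to obtain Theorem~\ref{thm:scalar} and Corollary~\ref{cor:general}. Section~\ref{sec:turan} contains the proof of Theorem~\ref{thm:turan}. Section~\ref{sec:further} collects some remarks and open problems.

\section{Preliminaries}\label{sec:prel}

\subsection{Moments}
The joint law of standard $G$-independent semicircles is described by the following formula. Since $\tau$ is faithful, it determines all the norms considered in this paper.

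\begin{lemma}[\cite{SW}]\label{lem:moments}
The moment $\tau(s_{i_1}\cdots s_{i_n})$ is the number of pair partitions of $[n]$ in which paired positions carry the same letter and crossing pairs carry adjacent letters.
\end{lemma}

In particular, the moments are nonnegative and do not decrease when edges are added to $G$. Moreover, the joint law is invariant under changes of sign of the $s_i$.

\subsection{Trace monoid and heaps}
The trace monoid $\T(G)$ is generated by $[L]$ subject to the relations $ij=ji$ for $i\sim j$. It is cancellative, and we denote its unit by $e$. We use its description by heaps \cite{Vie}.

The \emph{pieces} of a word are the occurrences of its letters, and each piece is labeled by its letter. If two pieces have equal or non-adjacent labels, we declare the left one to be above the right one. These relations generate a partial order. Two words are equal in $\T(G)$ if and only if their labeled posets are isomorphic. A down-set of the poset of $w$ defines a factorization $w=ru$, where $u$ consists of the pieces in the down-set.

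The \emph{height} of a piece is the largest cardinality of a chain having that piece on top. Passing from $w$ to $iw$ adds one maximal piece and preserves the heights of the others. The new piece has height
\[
h_w(i)=1+\max\{\text{heights of the pieces of $w$ with a label }j\not\sim i\},\qquad\max\emptyset=0.
\]

\subsection{Fock space}
Let $\Fock(G)=\ell^2(\T(G))$, with basis $(\delta_w)$, and let $l_i\delta_w=\delta_{iw}$. The operators $s_i=l_i+l_i^*$ are $G$-independent semicircles for $\tau=\langle\,\cdot\,\delta_e,\delta_e\rangle$, and $\tau$ is a faithful trace on the $C^*$-algebra they generate; see \cite{BS} and \cite[Section 5]{OTY}. We work in this realization. One has
\begin{equation}\label{eq:rel}
l_i^*l_j=\mathbf 1_{i=j}+\mathbf 1_{i\sim j}\,l_jl_i^*,\qquad\sum_{i=1}^Ll_il_i^*\le\omega(G).
\end{equation}
The inequality, observed in \cite{OTY}, holds because the labels of the maximal pieces of a word form a clique.

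\section{Norm characterization via ordered words}\label{sec:ordered}

For $A\subseteq[L]$, let $w_\prec(A)\in\T(G)$ be the product of the elements of $A$, written in decreasing order from left to right.

\begin{lemma}\label{lem:compress}
We have $i\,w_\prec(A)=w_\prec(A')$ if and only if $i$ is available for $A$ and $A'=A\cup\{i\}$. Consequently $b_i^\prec=V^*s_iV$, where $V$ is the isometry $\delta_A\mapsto\delta_{w_\prec(A)}$.
\end{lemma}

\begin{proof}
Counting letters, equality forces $i\notin A$ and $A'=A\cup\{i\}$. Two words on the same distinct letters are equal in $\T(G)$ exactly when every non-adjacent pair appears in the same order in both. Here the pairs that appear in opposite orders are the pairs $\{i,j\}$ with $j\in A$ and $j\succ i$. All of them are edges exactly when $A\cap N_\prec(i)=\emptyset$.
\end{proof}

For $p\in\N\cup\{\infty\}$, let $P_p$ be the projection onto the words of length at most $p$, and let $Q_p$ be the projection onto the sets of size at most $p$.

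\begin{proposition}\label{prop:parity}
For all $a_1,\dots,a_L\in B(\Hil)$ and $p\in\N\cup\{\infty\}$,
\[
\Big\|\sum_{i=1}^La_i\otimes P_ps_iP_p\Big\|\le2\max_\prec\Big\|\sum_{i=1}^La_i\otimes Q_pb_i^\prec Q_p\Big\|.
\]
\end{proposition}

The proof colors the pieces by the parity of their height. Colorings of hyperplanes of CAT(0) cube complexes were used in a related spirit by Wright \cite{Wri}.

\begin{proof}
For $\varepsilon\in\{0,1\}$, let $l_{i,\varepsilon}\delta_w=\delta_{iw}$ if $h_w(i)\equiv\varepsilon\pmod2$, and let $l_{i,\varepsilon}\delta_w=0$ otherwise. Put $s_{i,\varepsilon}=l_{i,\varepsilon}+l_{i,\varepsilon}^*$, so that $s_i=s_{i,0}+s_{i,1}$. We fix $\varepsilon$ and show that the family $(s_{i,\varepsilon})_i$ is a direct sum of compressions of families $(b_i^\prec)_i$.

Call a piece \emph{mobile} if its height is congruent to $\varepsilon$ modulo $2$. Let $u(w)$ be the right factor of $w$ given by the down-set that the non-mobile pieces generate. If the new piece of $iw$ is mobile, then $u(iw)=u(w)$. Otherwise $u(iw)$ is strictly longer than $u(w)$. Hence each class
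\[
\mathcal C_u=\{w\in\T(G):u(w)=u\}
\]
spans a reducing subspace for every $s_{i,\varepsilon}$. On this subspace, $s_{i,\varepsilon}$ coincides with the compression of $s_i$.

Fix $u$ and let $w=ru\in\mathcal C_u$. We claim that
\begin{equation}\label{eq:height}
\text{a piece of $r$ with label $j$ has height $h_u(j)$ in $w$.}
\end{equation}
Let $\pi$ be such a piece and let $k$ be its height. Every piece of $u$ whose label is not adjacent to $j$ lies below $\pi$, so $k\ge h_u(j)$. This proves the claim if $k=1$. If $k\ge2$, a longest chain with top $\pi$ contains a piece $\pi'$ of height $k-1$ that is covered by $\pi$. A covering relation is one of the generating relations, so the label of $\pi'$ is not adjacent to $j$. Since $\pi$ lies outside $u$, it is mobile. Thus $\pi'$ is not mobile and belongs to $u$, which gives $h_u(j)\ge k$.

Now choose an order $\prec$, depending only on $u$, such that $h_u(i)<h_u(j)$ implies $i\prec j$. Two distinct pieces of $r$ with equal or non-adjacent labels are comparable, so the upper one has a strictly larger height. By \eqref{eq:height}, their labels are distinct and the upper label is the larger one for $\prec$. It follows that
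\[
w=w_\prec(A)\,u,
\]
where $A=A(w)$ is the set of letters of $r$. The map $w\mapsto A(w)$ is therefore injective on $\mathcal C_u$, and $|A(w)|\le|w|$.

For $w,w'\in\mathcal C_u$, cancellation shows that $w'=iw$ is equivalent to $w_\prec(A(w'))=i\,w_\prec(A(w))$. By Lemma~\ref{lem:compress}, the restriction of $s_{i,\varepsilon}$ to $\ell^2(\mathcal C_u)$ is the compression of $b_i^\prec$ to the sets $A(w)$, $w\in\mathcal C_u$, simultaneously for all $i$. The projection $P_p$ is diagonal and retains only sets of size at most $p$. Hence
\[
\Big\|\sum_ia_i\otimes P_ps_{i,\varepsilon}P_p\Big\|\le\max_\prec\Big\|\sum_ia_i\otimes Q_pb_i^\prec Q_p\Big\|,
\]
and we conclude by summing over $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
The lower bound follows from Lemma~\ref{lem:compress}, and the upper bound is Proposition~\ref{prop:parity} with $p=\infty$. The constant $2$ is attained when only one coefficient is nonzero, since $\norm{s_i}=2$ and $\|b_i^\prec\|=1$.

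For the constant $1$, let $G$ be edgeless and let $a_i=e_{i1}$ be matrix units. By \eqref{eq:rel},
\[
\Big\|\sum_ie_{i1}\otimes s_i\Big\|\le\Big\|\sum_il_i^*l_i\Big\|^{1/2}+\Big\|\sum_il_il_i^*\Big\|^{1/2}\le\sqrt L+1.
\]
On the other hand, $\sum_ie_{i1}\otimes b_i^\prec$ maps $e_1\otimes\delta_\emptyset$ to a vector of norm $\sqrt L$. The ratio tends to $1$ as $L\to\infty$.
\end{proof}

\section{Scalar Khintchine inequality}\label{sec:scalar}

We first reduce to nonnegative coefficients. Let $S=\sum_i\alpha_is_i$. The positivity of the moments and their invariance under sign changes give
\begin{equation}\label{eq:complex}
\norm S_{2p}\le\Big\|\sum_i|\alpha_i|s_i\Big\|_{2p}\le\norm{\operatorname{Re}S}_{2p}+\norm{\operatorname{Im}S}_{2p}\le2\norm S_{2p}.
\end{equation}
Until further notice, we assume that $\alpha_i\ge0$ and $\alpha\ne0$. We abbreviate $\Lambda=\Lambda_p(G,\alpha)$ and $U+i=U\cup\{i\}$. For a real function $\xi$ on the subsets of $[L]$, we define
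\[
\mathcal E_\prec(\xi)=\frac12\Big\langle\sum_i\alpha_ib_i^\prec\xi,\xi\Big\rangle=\sum_{i=1}^L\alpha_i\sum_{U\cap N_\prec(i)=\emptyset}\xi(U)\,\xi(U+i).
\]

\subsection{Upper bound}
Fix an order $\prec$. For $y\in[0,\infty)^L$, write $|y|=\sum_iy_i$ and $D_i(y)=\sum_{j\in N_\prec(i)}y_j$. The definition of $\Lambda$ enters only through the next lemma.

\begin{lemma}\label{lem:static}
Let $y$ be a bounded random vector in $[0,\infty)^L$ with $\E|y|\le p$, and let $F=\E\sum_i\alpha_i\sqrt{y_i}$. Then
\[
\E\sum_{i=1}^L\alpha_i\sqrt{y_i}\,D_i(y)\ge\frac{(F-\Lambda)_+^3}{3\Lambda^2}.
\]
\end{lemma}

\begin{proof}
For $\kappa>0$, the vector with coordinates $y_i\mathbf 1_{D_i(y)\le\kappa}/(\kappa+|y|/p)$ is admissible and has total mass at most $p$. Here $|y|/\infty=0$. By the definition of $\Lambda$ and Jensen's inequality,
\[
\E\sum_{i:\,D_i(y)\le\kappa}\alpha_i\sqrt{y_i}\le\Lambda\,\E\sqrt{\kappa+|y|/p}\le\Lambda(\sqrt\kappa+1).
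\]
Therefore
\[
\E\sum_i\alpha_i\sqrt{y_i}\,D_i(y)=\int_0^\infty\E\sum_{i:\,D_i(y)>\kappa}\alpha_i\sqrt{y_i}\;d\kappa\ge\int_0^\infty\big(F-\Lambda-\Lambda\sqrt\kappa\big)_+\,d\kappa.
\]
The last integral equals $(F-\Lambda)_+^3/(3\Lambda^2)$.
\end{proof}

\begin{proposition}\label{prop:reveal}
If $\xi\ge0$ is a unit vector supported on the sets of size at most $p$, then $\mathcal E_\prec(\xi)\le(1+\sqrt3)\Lambda$.
\end{proposition}

The idea is to sample a set $A$ with law $\xi^2$ and to reveal each of its elements with probability $t$. Revealing an element of $N_\prec(i)$ makes $i$ unavailable, and this forces a concave functional of the conditional marginals to decrease. The argument is inspired by the pinning technique of \cite{Mon,RT}.

\begin{proof}
By continuity, we may assume that $\xi(A)>0$ whenever $|A|\le p$. For $t\in[0,1]$ and $U\subseteq[L]$, let
\[
Z_U(t)=\sum_{A\supseteq U}(1-t)^{|A\setminus U|}\xi(A)^2.
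\]
This polynomial is positive on $[0,1]$ if $|U|\le p$, and it vanishes identically otherwise. Differentiation and the binomial theorem give
\begin{equation}\label{eq:Z}
Z_U'=-\sum_{j\notin U}Z_{U+j},\qquad\sum_Ut^{|U|}Z_U=1,\qquad\sum_Ut^{|U|}\sum_{j\notin U}Z_{U+j}=\sum_A|A|\,\xi(A)^2\le p.
\end{equation}
Let $\mathcal U_i$ be the family of sets $U$ with $|U|<p$ and $U\cap N_\prec(i)=\emptyset$. The function
\[
F(t)=\sum_{i=1}^L\alpha_i\sum_{U\in\mathcal U_i}t^{|U|}\sqrt{Z_UZ_{U+i}}
\]
is smooth on $[0,1]$, and $F(1)=\mathcal E_\prec(\xi)$.

We now differentiate $F$. Write $\rho_{i,U}=\sqrt{Z_{U+i}/Z_U}$, which is positive for $U\in\mathcal U_i$. The derivative of $t^{|U|}$ is a sum over the elements $j$ of $U$, and in these terms we rename $U\setminus\{j\}$ as $U$. Using the first identity in \eqref{eq:Z} for the other terms, we obtain
\begin{align*}
F'=\sum_{i=1}^L\alpha_i\sum_{U\in\mathcal U_i}t^{|U|}\Bigg[&\sum_{j\notin U\cup N_\prec(i)}\sqrt{Z_{U+j}Z_{U+i+j}}\\
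&-\frac{\rho_{i,U}}2\sum_{j\notin U}Z_{U+j}-\frac1{2\rho_{i,U}}\sum_{j\notin U+i}Z_{U+i+j}\Bigg].
\end{align*}
For each $j\notin U\cup N_\prec(i)$, the three corresponding terms have a nonpositive sum, by the arithmetic-geometric mean inequality. The indices $j\in N_\prec(i)$ lie outside $U$ and contribute only nonpositive terms. Hence
\begin{equation}\label{eq:Fprime}
F'\le-\frac12\sum_{i=1}^L\alpha_i\sum_{U\in\mathcal U_i}t^{|U|}\rho_{i,U}\sum_{j\in N_\prec(i)}Z_{U+j}.
\end{equation}

Fix $t$ and let $U$ be a random set with law $t^{|U|}Z_U(t)$. Put $y_i=Z_{U+i}/Z_U$ if $i$ is available for $U$, and $y_i=0$ otherwise. Then $F(t)=\E\sum_i\alpha_i\sqrt{y_i}$, and $\E|y|\le p$ by \eqref{eq:Z}. Since $y_j\le Z_{U+j}/Z_U$ for $j\notin U$, inequality \eqref{eq:Fprime} and Lemma~\ref{lem:static} yield
\[
F'(t)\le-\frac12\,\E\sum_i\alpha_i\sqrt{y_i}\,D_i(y)\le-\frac{(F(t)-\Lambda)_+^3}{6\Lambda^2}.
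\]
Thus $m=F/\Lambda-1$ satisfies $m'\le-m_+^3/6$. If $m(1)>0$, then $m$ is positive on $[0,1]$ and $(m^{-2})'\ge1/3$, so that $m(1)^{-2}\ge1/3$. In every case $m(1)\le\sqrt3$, as claimed.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
We have $\norm S_{2p}\ge2^{-1/2}e^{-3/8}\Lambda$.
\end{proposition}

\begin{proof}
Let $x$ satisfy \eqref{eq:adm} for an order $\prec$, and assume that $|x|\le p$. Set $z=x/8$ and
\[
Y=\prod_{i=1}^L\frac{1+\sqrt{z_i}\,s_i}{\sqrt{1+z_i}},
\]
with the factors written in decreasing order for $\prec$. Each letter occurs in only one factor, so no annihilation contributes to $Y\delta_e$. Hence
\[
Y\delta_e=\sum_A\xi(A)\delta_{w_\prec(A)},\qquad\xi(A)^2=\prod_{i\in A}z_i\prod_{i=1}^L(1+z_i)^{-1}.
\]
The positive element $W=YY^*$ therefore satisfies $\norm W_1=1$. By traciality, Lemma~\ref{lem:compress} and \eqref{eq:adm},
\begin{equation}\label{eq:test}
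\tau(SW)=2\mathcal E_\prec(\xi)=2\sum_i\alpha_i\sqrt{z_i}\prod_{j\in N_\prec(i)}\frac1{1+z_j}\ge\frac{e^{-1/8}}{\sqrt2}\sum_i\alpha_i\sqrt{x_i}.
\end{equation}
This proves the proposition for $p=\infty$.

Suppose now that $p$ is finite. The element $W^2$ is a polynomial in the $s_i$ with nonnegative coefficients. By Lemma~\ref{lem:moments}, its trace is at most the value it takes for the complete graph, where it factorizes:
\[
\tau(W^2)\le\prod_{i=1}^L\frac{1+6z_i+2z_i^2}{(1+z_i)^2}\le\prod_{i=1}^L(1+4z_i)\le e^{p/2}.
\]
Let $q=2p/(2p-1)$. Two applications of H\"older's inequality give
\[
\tau(SW)\le\norm S_{2p}\norm W_q\le\norm S_{2p}\norm W_1^{1-1/p}\norm W_2^{1/p}\le e^{1/4}\norm S_{2p}.
\]
We combine this with \eqref{eq:test} and take the supremum over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Let $\alpha_i\ge0$. For finite $p$ we have $S^p\delta_e=(P_pSP_p)^p\delta_e$, so $\norm S_{2p}\le\norm{P_pSP_p}$. This inequality is trivial for $p=\infty$. The symmetric matrix $Q_p\big(\sum_i\alpha_ib_i^\prec\big)Q_p$ has nonnegative entries. Its norm is therefore $2\mathcal E_\prec(\xi)$ for some nonnegative unit vector $\xi$ in the range of $Q_p$. Propositions~\ref{prop:parity}, \ref{prop:reveal} and \ref{prop:lower} give
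\[
2^{-1/2}e^{-3/8}\Lambda\le\norm S_{2p}\le4(1+\sqrt3)\Lambda.
\]
Since $2^{-1/2}e^{-3/8}>2/5$ and $4(1+\sqrt3)<11$, the theorem follows from \eqref{eq:complex}.
\end{proof}

\begin{remark}[Comparison with the clique bound]\label{rem:compare}
If $x$ satisfies \eqref{eq:adm}, there is a random clique $K$ with $\mathbb P(i\in K)=x_i$ for all $i$. To construct it, visit the vertices of the support of $x$ in decreasing order. When $i$ is reached, the union bound shows that it is available with some probability $\theta_i\ge x_i$. In that event, add it to $K$ with probability $x_i/\theta_i$. Since $c(i)\ge|K|$ for $i\in K$, we get $\sum_ix_i/c(i)\le1$. The Cauchy--Schwarz inequality then gives
\[
\Lambda_p(G,\alpha)^2\le\min\Big\{\sum_i|\alpha_i|^2c(i),\ p\sum_i|\alpha_i|^2\Big\}.
\]
We also get $|x|\le\omega(G)$, so $\Lambda_p=\Lambda_\infty$ for $p\ge\omega(G)$.
\end{remark}

\begin{example}\label{ex:gap}
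Let $G$ be the disjoint union of $K_{m^2,m^2}$ and $m$ copies of $K_m$, and let $\alpha_i=1$. An admissible vector has mass at most $1$ on each independent set, so the bipartite component contributes at most $2m$ to $\Lambda_\infty$. Among the copies of $K_m$, take the one containing the $\prec$-smallest vertex of positive weight. It contributes at most $m$. The other copies have total mass at most $1$, and so they also contribute at most $m$. Thus $\norm{\sum_is_i}\asymp m$, whereas \eqref{eq:OTY} for $p=\infty$ and \eqref{eq:BKNPW} are both of order $m^{3/2}$.
\end{example}

\subsection{Arbitrary summands}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
We may discard the zero summands and compute in the reduced graph product \cite{CF}, whose construction we recall. Let $(\Hil_i,\Omega_i)$ be the GNS space of the unital $C^*$-algebra generated by $X_i$, and let $\Hil_i^\circ=\Omega_i^\perp$. The graph product acts on $\bigoplus_w\Hil_w$. The sum runs over the words $w\in\T(G)$ in which no two equal letters can be made consecutive, and $\Hil_w$ is the tensor product of one copy of $\Hil_i^\circ$ for each piece of $w$ labeled $i$.

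On this space, $X_i=\sigma_i(c_i+c_i^*)+d_i$, where $c_i$ and $d_i$ act on $\Hil_w$ as follows. If $w$ has no maximal piece labeled $i$, then $d_i=0$, and $c_i:\Hil_w\to\Hil_{iw}$ tensors with the unit vector $\eta_i=X_i\Omega_i/\sigma_i$. Otherwise $c_i=0$, and $d_i$ acts on the leg of that piece as the compression of $X_i$ to $\Hil_i^\circ$. Set
\[
X=\sum_iX_i,\qquad C=\sum_i\sigma_i(c_i+c_i^*),\qquad S=\sum_i\sigma_is_i,\qquad M=\max_{K\text{ clique}}\Big\|\sum_{i\in K}X_i\Big\|.
\]

The operator $X-C=\sum_id_i$ preserves each $\Hil_w$. It acts there as a compression of $\sum_{i\in K}X_i$, tensored with an identity, where $K$ is the clique of labels of the maximal pieces. Hence $\norm{X-C}\le M$. Compressing $X$ to the words with letters in a given clique shows that $M\le\norm X$.

For a vector $\zeta=(\zeta_w)$, we have $|\langle C\zeta,\zeta\rangle|\le2\sum_{i,w}\sigma_i\norm{\zeta_w}\norm{\zeta_{iw}}$, so $\norm C\le\norm S$. By Lemma~\ref{lem:compress}, the compression of $C$ to the vectors $\bigotimes_{i\in A}\eta_i\in\Hil_{w_\prec(A)}$ is $\sum_i\sigma_ib_i^\prec$. Theorem~\ref{thm:operator} then gives $\norm C\ge\norm S/2$. Since $\norm C\le\norm X+M\le2\norm X$, we obtain
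\[
\max\{M,\tfrac14\norm S\}\le\norm X\le M+\norm S,
\]
and we conclude by Theorem~\ref{thm:scalar}.
\end{proof}

\section{The Tur\'an-type problem}\label{sec:turan}

If $\omega=1$ or $\omega=L$, the Tur\'an graph is the only graph with clique number $\omega$. Assume that $2\le\omega<L$ and let $a=\lceil L/\omega\rceil-1\ge1$. Every $n_k$ belongs to $\{a,a+1\}$, and at least one of them equals $a+1$. Set
\[
\lambda=\sum_{k=1}^\omega\sqrt{n_k},\qquad\beta=\sqrt a+\sqrt{a+1},\qquad\gamma=\sqrt{a(a+1)}.
\]
Since $n_k+\gamma=\beta\sqrt{n_k}$ for every $k$, we have
\begin{equation}\label{eq:params}
L+\omega\gamma=\beta\lambda,\qquad\sum_{k=1}^\omega\frac{n_k}{n_k+\gamma}=\frac\lambda\beta,\qquad\beta\le\lambda.
\end{equation}
Sums over $i\sim j$ or $i\not\sim j$ run over ordered pairs, and the latter include the diagonal. The following lemma uses the greedy partition from Erd\H{o}s's proof of Tur\'an's theorem \cite{Erd}.

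\begin{lemma}\label{lem:turan}
Let $G$ have clique number $\omega$. For every $z\in[0,\infty)^L$ with $\sum_iz_i=1$,
\[
\sum_{i\not\sim j}z_iz_j+\gamma\sum_iz_i^2\ge\frac\beta\lambda.
\]
The inequality is strict unless $G$ is the Tur\'an graph.
\end{lemma}

\begin{proof}
Let $V_1=[L]$. As long as $V_k\ne\emptyset$, choose $v_k\in V_k$ minimizing $\sum_{j\in V_k,\,j\not\sim v_k}z_j$, and put
\[
I_k=\{j\in V_k:j\not\sim v_k\},\qquad V_{k+1}=V_k\setminus I_k,\qquad m_k=\sum_{j\in I_k}z_j.
\]
The vertices $v_k$ form a clique, so the $I_k$ partition $[L]$ into at most $\omega$ nonempty parts. For $i\in I_k$, the choice of $v_k$ gives
\begin{equation}\label{eq:greedy}
\sum_{j\not\sim i}z_j\ge\sum_{j\in V_k,\,j\not\sim i}z_j\ge m_k.
\end{equation}
Applying the Cauchy--Schwarz inequality twice, we get
\[
\sum_{i\not\sim j}z_iz_j+\gamma\sum_iz_i^2\ge\sum_km_k^2\Big(1+\frac\gamma{|I_k|}\Big)\ge\Big(\sum_k\frac{|I_k|}{|I_k|+\gamma}\Big)^{-1}\ge\frac\beta\lambda.
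\]
The last step follows from \eqref{eq:params} and the strict concavity of $n\mapsto n/(n+\gamma)$, which vanishes at $0$.

Suppose that equality holds. Then there are $\omega$ parts, of sizes $n_1,\dots,n_\omega$ in some order. Moreover, every $m_k$ is positive and $z$ is constant on each part, so all $z_i$ are positive. Equality must then hold in \eqref{eq:greedy} for every $i$, which means that each vertex of $I_k$ is adjacent to all of $I_1\cup\dots\cup I_{k-1}$. An edge inside a part would now create a clique of size $\omega+1$. Hence $G$ is the Tur\'an graph.
\end{proof}

We combine the lemma with a comparison between $R^*R$ and $RR^*$, where $R=\sum_il_i$. This comparison is due to Caspers and Chen \cite{CC}, and is developed further in \cite{BKNPW}.

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
For the Tur\'an graph, $\sum_is_i$ is a sum of classically independent semicircles of variances $n_1,\dots,n_\omega$, so its norm is $2\sum_k\sqrt{n_k}$. Let $G$ be any other graph, so that $2\le\omega<L$, and put $\theta=\beta/\lambda\le1$. By Lemma~\ref{lem:turan}, compactness and homogeneity, there is $\gamma'\in[0,\gamma)$ such that
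\[
\sum_{i\sim j}z_iz_j\le(1-\theta)\Big(\sum_iz_i\Big)^2+\gamma'\sum_iz_i^2\qquad\text{for all }z\in[0,\infty)^L.
\]
Let $\xi\in\Fock(G)$ be a nonnegative unit vector. We apply this inequality to $z_i=\xi(iu)=(l_i^*\xi)(u)$ and sum over $u\in\T(G)$. Together with \eqref{eq:rel}, this gives
\begin{align*}
\norm{R\xi}^2=L+\sum_{i\sim j}\langle l_i^*\xi,l_j^*\xi\rangle&\le L+(1-\theta)\norm{R^*\xi}^2+\gamma'\sum_i\norm{l_i^*\xi}^2\\
&\le L+(1-\theta)\norm R^2+\gamma'\omega.
\end{align*}
The matrix of $R$ is nonnegative, so the supremum of the left-hand side is $\norm R^2$. By \eqref{eq:params},
\[
\theta\norm R^2\le L+\gamma'\omega<\beta\lambda,
\]
that is, $\norm R<\lambda$. Hence $\norm{\sum_is_i}\le2\norm R<2\lambda$.
\end{proof}

\section{Further discussions}\label{sec:further}

The decomposition of Section~\ref{sec:ordered} also applies to pencils with a constant term. Let $a_0,\dots,a_L$ be self-adjoint, and write $a_0\otimes1+\sum_ia_i\otimes s_i$ as the average over $\varepsilon$ of $a_0\otimes1+2\sum_ia_i\otimes s_{i,\varepsilon}$. It follows that the top of its spectrum lies between
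\[
\max_\prec\lambda_{\max}\Big(a_0\otimes1+\sum_ia_i\otimes b_i^\prec\Big)\quad\text{and}\quad\max_\prec\lambda_{\max}\Big(a_0\otimes1+2\sum_ia_i\otimes b_i^\prec\Big).
\]
An exact formula of Lehner type for general graphs is not obtained here.

It is asked in \cite[Section 6]{OTY} whether $\norm{T_G}$ increases with the number of edges when $L$ and $\omega$ are fixed. It does not. Let $\omega\ge5$ and let $L$ be a large multiple of $2\omega$. Let $G$ consist of a Tur\'an graph on $L/2$ vertices together with $L/2$ isolated vertices. It has at most $L^2/8$ edges, and $\norm{T_G}\ge\sqrt{2\omega}$ by the positivity of the moments. Let $G'$ be $K_{L/2,L/2}$ with a copy of $K_{\omega-1}$ inserted in one side. It has the same clique number and at least $L^2/4$ edges. Yet the triangle inequality gives $\norm{T_{G'}}\le2\sqrt2+2\omega/\sqrt L<\sqrt{2\omega}$.

Finally, we do not know the best constants in Theorem~\ref{thm:scalar}. On graphs where \eqref{eq:OTY} or the bounds of \cite{CC,BKNPW} have the right order, those bounds can have better constants than ours. It also remains to find a two-sided estimate for operator coefficients in the Schatten norms of finite order.

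\end{document}
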